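# Classical Limit of the Berry Phase and Hannay Angle for Open Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classical limit of the adiabatic Berry phase along an open path, for integrable systems with any number of degrees of freedom. Each point common to the initial and instantaneous tori carries an invariant angle shift, defined within classical mechanics. Under explicit nondegeneracy conditions we prove that $\hbar\gamma_n$ converges to the line integral of a weighted mean of the classical adiabatic gauge potential over these points. The weights are the probabilities of Weyl's mean-motion formula. We then prove that $-\partial\gamma_n/\partial n$, which has been proposed as the open-path Hannay angle, has no pointwise limit when the doubled angle shifts are distinct. We find its limiting distribution and show how to recover all the classical angles from the quantum overlaps. An exactly solvable rotor illustrates the results.

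## 1. Introduction

A quantum eigenstate carried slowly round a loop in parameter space returns with a geometric phase $\gamma_n$ [1]. An integrable classical system returns with a geometric shift of its angle variables [2], and Berry identified this shift with the limit of $-\partial\gamma_n/\partial n$ [3]. For loops the theory is well developed. The Hannay angle is the holonomy of a connection [4], and the classical limit of the phase has been studied rigorously [5]. Both quantities have recently been obtained from the Taylor coefficients of a minimal action [6].

On the quantum side the path need not close, since two non-orthogonal states have a relative phase [7]. The adiabatic open-path phase was given by García de Polavieja and Sjöqvist [8] and by Pati [9]. Using coherent states and WKB functions, Pati argued that $-\partial\gamma_n/\partial n$ is again a classical angle, and left its derivation within classical mechanics as an open problem. García de Polavieja [10] proposed an open-path angle on the final torus, together with a semiclassical relation to the phase.

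There is, however, a difficulty which loops do not present. The open-path phase is the argument of an overlap, and the semiclassical overlap is a sum of waves, one for each point where two tori meet [11]. The number of such points is even, so interference is always present. To our knowledge it has not been established whether the argument of this sum has a classical limit.

In this paper we prove, under conditions stated in Section 4, that

$$
\hbar\gamma_n(\Gamma)\longrightarrow \mathcal G(I,\Gamma)=-\int_0^1\sum_jW_j\,\xi(x_j,t)\,dt. \tag{1}
$$

Here the $x_j$ are the intersection points, $\xi$ is the classical adiabatic gauge potential, and the $W_j$ are explicit probabilities. We also show that the derivative relation of [9] fails pointwise, and we give the statistical relations which replace it.

The overlap formula [11] and the mean motion of an exponential sum with constant coefficients [12] are known. We claim no priority over [10], which we know from its abstract, for the elementary construction of Section 2.b. The new results are Theorems 1–3.

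## 2. Hannay angles for open paths

### 2.a *Classical parallel transport*

Let $\Gamma$ be a smooth path $\mathbf R(t)$, $0\le t\le1$. The phase space is $T^*\mathbb R^N$ or $T^*\mathbb T^N$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. We suppose that $H(q,p,\mathbf R(t))$ has angle–action variables $(\theta^t,I^t)$, smooth in $t$, for actions in an open ball $B$. We write $\Lambda_t(I)$ for the torus with actions $I$, and $\langle\cdot\rangle$ for the average over it.

Let $S(q,I,t)$ be the multivalued generating function, with $p=\partial_qS$ and $\theta^t=\partial_IS$. The derivative $\partial_tS$ is single-valued on phase space. Subtracting $\int_0^t\langle\partial_tS\rangle\,dt$ from $S$ only moves the origin of the angles, so we may arrange that

$$
\partial_tS=-\xi,\qquad \langle\xi\rangle=0. \tag{2}
$$

The function $\xi$ is independent of all choices, since it is determined by $\partial_tI^t+\{I^t,\xi\}=0$ and $\langle\xi\rangle=0$. Its Hamiltonian flow $T_t$ keeps $(\theta,I)$ fixed, and is the parallel transport of [4].

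If the path is traversed at speed $\varepsilon$, the Hamiltonian in these variables is $H(I,t)-\varepsilon\xi$. The averaged motion is therefore $T_t$ followed by the usual dynamical angle shift.

### 2.b *Angle shifts at the intersection points*

Angles on different tori cannot be compared. But if a particle is released at a point $x\in\Lambda_0(I)\cap\Lambda_t(I)$, then its initial and final positions both lie on $\Lambda_t(I)$. Its geometric angle shift is

$$
\Theta(x)=\theta^t(T_tx)-\theta^t(x)=\theta^0(x)-\theta^t(x)\in\mathbb T^N. \tag{3}
$$

The first expression involves only one torus. It is therefore invariant under canonical transformations, and under any change of the origin of the angles that depends on $I$ and $t$. For a loop every point is a common point, and (3) is Hannay's angle.

Suppose that the tori meet transversally at $x_1,\dots,x_M$. The number $M$ is even. Indeed, the intersection number modulo 2 is unchanged by isotopy, and $\Lambda_t(I)$ is isotopic to a torus $\Lambda_0(I')$ disjoint from $\Lambda_0(I)$. We put

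$$
\Theta_j=\Theta(x_j),\qquad \lambda_j=-\xi(x_j,t),\qquad a_j=\big|\det\{I^0_k,I^t_l\}(x_j)\big|^{-1/2}. \tag{4}
$$

We say that $x_j$ *dominates* if $a_j>\sum_{k\ne j}a_k$.

Near a common point, choose linear canonical coordinates in which both tori are graphs over $q$. Common points are then the critical points of

$$
\Phi(q)=S(q,I,t)-S(q,I,0).
$$

By (2) and (3), the critical value $\mathcal A_j(I,t)$ at $x_j$ satisfies

$$
\partial_t\mathcal A_j=\lambda_j,\qquad \partial_I\mathcal A_j=-\Theta_j. \tag{5}
$$

A non-transversal common point is called a *fold* if $\Phi''$ has a one-dimensional kernel along which the third derivative of $\Phi$ is nonzero.

## 3. Semiclassical form of the open-path Berry phase

### 3.a *The phase and the eigenstates*

Let $\psi_n(t)$ be the normalised instantaneous eigenstates, and let $A_n=i\langle\psi_n|\dot\psi_n\rangle$. The phase of [8,9] is

$$
\gamma_n(t)=\int_0^t\operatorname{Im}\frac{\dot f_n}{f_n}\,dt',\qquad
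f_n(t)=\langle\psi_n(0)|\psi_n(t)\rangle\,e^{i\int_0^tA_n\,dt'}, \tag{6}
$$

and $\gamma_n(\Gamma)=\gamma_n(1)$. The integrand is Pati's generalised gauge potential. It extends smoothly across a zero of $f_n$ of finite order $m$. At such a zero we add $m\pi$ to $\gamma_n$, so that $e^{i\gamma_n}=f_n/|f_n|$ wherever $f_n\ne0$.

Throughout, we assume the following precise form of the semiclassical wavefunction used in [3,9].

**(W)** The states are labelled by $I_n=\hbar(n+\nu)\in B$, where $n\in\mathbb Z^N$ and $\nu$ is a fixed Maslov vector. With a suitable choice of phase, $\psi_n(t)$ is microlocally negligible away from $\Lambda_t(I_n)$. Near a point of this torus, in linear canonical coordinates in which the torus is a graph, it equals $b\,e^{iS/\hbar}$. The amplitude $b\sim b_0+\hbar b_1+\cdots$ is smooth in $(q,I,t)$, and
$$
|b_0|^2=(2\pi)^{-N}|\det\partial_q\partial_IS|.
$$
The errors are locally uniformly $O(\hbar^\infty)$, together with their $t$-derivatives.

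This is the form of the eigenstates in regular Bohr–Sommerfeld theory for commuting semiclassical operators with compact connected fibres [13], with $t$ carried along as a parameter. No other property of the operators is used. In Section 6 it holds exactly.

### 3.b *The overlap*

Insert a microlocal partition of unity into $\langle\psi_n|\dot\psi_n\rangle$. Then $\hbar A_n$ is a sum of non-oscillatory integrals whose leading term is $\langle\xi\rangle=0$. Hence $\exp(i\int A_n)$ is a smooth amplitude of modulus one, and we absorb it into $b$.

Similarly, up to $O(\hbar^\infty)$, $f_n$ is a sum of integrals $\int c\,e^{i\Phi/\hbar}dq$ localised at the common points. Put $D_t=\partial I^t/\partial p$. The matrix of brackets in (4) equals $D_0\Phi''D_t^{\mathsf T}$, and $\det D_t=1/\det\partial_q\partial_IS$.

Near a value of $(I,t)$ at which the intersection is transversal, stationary phase therefore gives, for $F_n=(2\pi/\hbar)^{N/2}f_n$ and every $k\ge0$,

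$$
(\hbar\partial_t)^kF_n=\sum_{j=1}^M(i\lambda_j)^ka_je^{i\varphi_j}+O(\hbar),\qquad \varphi_j=\frac{\mathcal A_j}{\hbar}+\beta_j. \tag{7}
$$

The right side is evaluated at $(I_n,t)$. The real functions $\beta_j$ are smooth, and their values will not matter. For $k=0$ this is the overlap formula of [11]. Each application of $\hbar\partial_t$ multiplies the amplitude $c$ by $-i\xi$, to leading order.

## 4. Classical limit of the open-path Berry phase

### 4.a *Conditions on the path*

Fix $I\in B$. We take the limit $\hbar\to0$, $I_n\to I$, and impose three classical conditions.

**(G1)** At $t=0$, $\xi$ is a Morse function on $\Lambda_0(I)$, and some critical value is attained at only one critical point. For $t>0$ the intersection is transversal except at finitely many times. At each of these times there is one fold, and the other common points are transversal.

**(G2)** At each $t>0$ there is a transversal common point $x_j$ such that $a_j$ exceeds the sum of the $a_k$ over the other common points with $\lambda_k=\lambda_j$. A fold is counted with $a_k=\infty$.

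**(G3)** For almost every $t$, either one point dominates, or $M>2$ and the numbers $\lambda_2-\lambda_1,\dots,\lambda_M-\lambda_1$ are linearly independent over $\mathbb Q$.

Condition (G2) holds, for example, whenever some transversal point has a value of $\xi$ that no other common point shares.

### 4.b *A uniform bound on the phase*

Formula (7) fails at the start of the path and at folds. Moreover, near a zero of $F_n$ a small error can change the argument greatly. We control all three problems by proving that

$$
|\gamma_n(t')-\gamma_n(t)|\le C\qquad\text{whenever }|t'-t|\le\hbar, \tag{8}
$$

for small $\hbar$ and $I_n$ near $I$.

We use an elementary observation. Let $g(s)$ be a smooth complex function such that, for some $k_0\in\{0,1\}$ and all $s$,

$$
\max_{k_0\le k\le K}|g^{(k)}(s)|\ge c>0,\qquad \max_{k_0\le k\le K+1}|g^{(k)}(s)|\le C_1. \tag{9}
$$

On any interval of length $c/2C_1$ we can choose $k\le K$ and $\alpha$ so that $\operatorname{Re}(e^{i\alpha}g^{(k)})>0$ throughout. By Rolle's theorem, $\operatorname{Re}(e^{i\alpha}g)$ has at most $K$ zeros there, counted with multiplicity. Between these zeros $g$ stays in a half-plane. Its phase therefore changes by at most $(2K+1)\pi$, including the jumps at zeros of $g$.

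Put $s=t/\hbar$. By compactness it suffices to verify (9) near each $t_*\in[0,1]$, for a suitable multiple of $f_n$. In cases (i) and (ii), $o(1)$ refers to the limit $(I_n,t,\hbar)\to(I,t_*,0)$.

*(i) A transversal time.* Take $g=F_n$ and $k_0=0$. The upper bounds follow from (7).

Let $x_1$ be the point supplied by (G2). Choose a polynomial $P$ which equals 1 at $i\lambda_1$ and vanishes at all the other values $i\lambda_j$, these values being taken at $(I,t_*)$. By (7),

$$
|P(\partial_s)g|\ge a_1-\sum_{j\ne1,\ \lambda_j=\lambda_1}a_j-o(1). \tag{10}
$$

This gives the lower bound in (9), with $K=\deg P$.

*(ii) A fold time.* Near the fold $x_*$, a change of variables brings $\Phi$ to the form $\mathcal A_*+z^3/3+\rho z$ plus a nondegenerate quadratic form in the remaining variables. Here $\mathcal A_*$ and $\rho$ are smooth functions of $(I,t)$. At $(I,t_*)$ we have $\rho=0$ and $\partial_t\mathcal A_*=\lambda_*:=-\xi(x_*,t_*)$.

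By the uniform Airy expansion [14, Section 7.7], the fold contributes $e^{i\mathcal A_*/\hbar}w+O(\hbar^\infty)$ to $F_n$, where

$$
w=c_1U+c_2V,\qquad U=\hbar^{-1/6}\operatorname{Ai}(\hbar^{-2/3}\rho),\qquad V=\hbar^{1/6}\operatorname{Ai}'(\hbar^{-2/3}\rho).
$$

The coefficients $c_1,c_2$ and their derivatives are bounded. The remainder stays $O(\hbar^\infty)$ after differentiation, by interpolation, since its derivatives grow at most as powers of $1/\hbar$.

Airy's equation gives

$$
\partial_sU=\dot\rho\,V,\qquad \partial_sV=\dot\rho\,\rho\,U.
$$

Thus for $k\ge1$, $\partial_s^kw$ is a combination of $V$, $\rho U$ and $\hbar U$ with bounded coefficients. With $\sigma=|\rho|+\hbar^{2/3}$, the standard Airy bounds read $|U|\le C\sigma^{-1/4}$ and $|V|\le C\sigma^{1/4}$. Consequently $\partial_s^kw=O(\sigma^{1/4})=o(1)$ for $k\ge1$.

For $g=e^{-i\mathcal A_*/\hbar}F_n$ we obtain

$$
\partial_s^kg=\sum_j\big(i(\lambda_j-\lambda_*)\big)^ka_je^{i(\varphi_j-\mathcal A_*/\hbar)}+o(1),\qquad k\ge1,
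$$

where the sum is over the transversal points.

By (G2), $\lambda_1\ne\lambda_*$. We may therefore choose $P$ as in (i), for the shifted frequencies, with the further requirement $P(0)=0$. Then (10) holds and gives (9) with $k_0=1$. The removed phase $\mathcal A_*/\hbar$ changes by $O(1)$ when $s$ changes by 1.

*(iii) The start of the path.* For small $t$, cover $\Lambda_0(I)$ by finitely many charts. In each chart $\Phi=t\Psi$, where $\Psi$ is smooth and $\Psi|_{t=0}=-\xi$. Thus $f_n$ is a sum of integrals $\int c\,e^{is\Psi}dq$. At $t=\hbar=0$ the densities $c\,dq$ add up to $d\theta/(2\pi)^N$.

For $s\ge s_0$, apply stationary phase with large parameter $s$. By (G1) it is uniform for $t\le\delta$, with $\delta$ small. For $g=(2\pi s)^{N/2}f_n$ it gives

$$
\partial_s^kg=\sum_j(i\lambda_j)^k\tilde a_je^{i\varphi_j}+O(1/s).
$$

The $\tilde a_j$ are positive and continuous up to $t=0$, where the $\lambda_j$ become the critical values of $-\xi$. One of these values is attained only once. So the argument of (i) applies if $s_0$ is large and $\delta$ is small.

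For $0\le s\le s_0$, the function $f_n(\hbar s)$ converges, with all derivatives, to $\langle e^{-is\xi}\rangle$. This is an entire function equal to 1 at $s=0$, so at each point one of its derivatives of order $k\ge0$ is nonzero. Compactness gives (9).

This proves (8). It also shows that all zeros of $f_n$ have finite order, so that (6) is defined.

### 4.c *Mean motion of the overlap*

Put $\Delta(t)=\gamma_n(t+\hbar)-\gamma_n(t)$. By (8), $\Delta$ is bounded and

$$
\hbar\gamma_n(1)=\int_0^{1-\hbar}\Delta(t)\,dt+O(\hbar). \tag{11}
$$

Removing neighbourhoods of the end points and fold times, of total length $\eta$, changes this integral by $O(\eta)$. It is therefore enough to find the limit of $\int_J\Delta\,dt$ for a compact interval $J$ on which (7) holds.

Define

$$
Z_t(\phi)=\sum_ja_je^{i\phi_j},\qquad
W_j=\operatorname{Prob}\Big(\Big|\sum_{k\ne j}a_ke^{i\phi_k}\Big|<a_j\Big), \tag{12}
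$$

where the $\phi_k$ are independent uniform angles and the $a_k$ are taken at $(I,t)$. We show that

$$
\int_J\Delta\,dt\longrightarrow\int_J\sum_jW_j\lambda_j\,dt. \tag{13}
$$

*Times with a dominant point.* Suppose that $x_1$ dominates on a compact subinterval. Then $W_1=1$ and the other weights vanish. By (7), $F_ne^{-i\varphi_1}$ stays in the right half-plane. Hence $\gamma_n-\mathcal A_1/\hbar$ has bounded oscillation, and (5) gives (13) on that subinterval. Since $\Delta$ is bounded, exhaustion gives the same result on the whole open set of such times.

*The remaining times.* Let $E\subset J$ be the closed set on which no point dominates. By (G3) we may assume that $M>2$.

We first show that the phase differences equidistribute. Let $k\in\mathbb Z^M$ be nonzero, with $\sum_jk_j=0$, and let $\chi$ be continuous. By (G3), the closed set $\{t:k\cdot\lambda=0\}$ meets $E$ in a null set. So $1_E\chi$ can be approximated in $L^1$ by smooth functions supported away from that set. Integration by parts, using (5), gives

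$$
\int_E\chi\,e^{ik\cdot\varphi}dt\to0.
$$

By trigonometric approximation,

$$
\int_Eh(t,\varphi(t))\,dt\longrightarrow\int_E\mathbb E\,h(t,\phi)\,dt \tag{14}
$$

for every continuous $h$ that is invariant under a common shift of the $\phi_j$. Here $\mathbb E$ is the average over $\phi\in\mathbb T^M$.

Next, $1/|Z_t|$ is integrable on $\mathbb T^M$. To see this, write $Z_t=a_1e^{i\phi_1}+y$. Then

$$
\int\frac{d\phi_1}{|a_1e^{i\phi_1}+y|}\le C\Big(1+\Big|\log\big||y|^2-a_1^2\big|\Big|\Big).
$$

For $M>2$, the function $|y|^2-a_1^2$ is a nonconstant trigonometric polynomial in the other angles, and so its logarithm is integrable.

Let

$$
\mu(t,\phi)=\min_{0\le s\le1}|Z_t(\phi+s\lambda)|.
$$

If $\mu=0$, then $\int_0^1|Z_t(\phi+s\lambda)|^{-1}ds=\infty$. By Fubini's theorem, $\mu>0$ for almost every $\phi$.

On the open set $\{\mu>0\}$, let $v(t,\phi)$ be the change of $\arg Z_t(\phi+s\lambda)$ over $0\le s\le1$. This function is continuous. It is also bounded, by the argument of (i) applied to $Z_t$.

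Equations (5) and (7) give

$$
F_n(t+\hbar s)=Z_t\big(\varphi(t)+s\lambda\big)+o(1),
$$

uniformly for $t\in J$ and $0\le s\le1$. Thus $\Delta(t)=v(t,\varphi(t))+o(1)$ uniformly on the set where $\mu(t,\varphi(t))\ge\eta$, for each $\eta>0$.

Take a continuous cutoff which is 0 for $\mu\le\eta$ and 1 for $\mu\ge2\eta$. Apply (14) to the cutoff and to its product with $v$, and bound the discarded part using (8). Letting $\hbar\to0$ and then $\eta\to0$, we obtain

$$
\int_E\Delta\,dt\longrightarrow\int_E\mathbb E\,v\,dt.
$$

The last step is the classical computation of [12]. By Fubini's theorem and translation invariance,

$$
\mathbb E\,v=\sum_j\lambda_j\operatorname{Re}\mathbb E\,\frac{a_je^{i\phi_j}}{Z_t}=\sum_j\lambda_jW_j.
$$

Indeed, the average of $ae^{i\phi}/(ae^{i\phi}+y)$ over $\phi$ is 1 for $|y|<a$ and 0 for $|y|>a$. The same identity shows that $\sum_jW_j=1$, so the integrand in (13) is bounded along the whole path. This proves (13), and (11) now yields our main result.

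**Theorem 1.** *Assume (W), and assume (G1)–(G3) at the action $I$. As $\hbar\to0$ and $I_n\to I$,*

$$
\hbar\gamma_n(\Gamma)\longrightarrow\mathcal G(I,\Gamma)=-\int_0^1\sum_jW_j\,\xi(x_j,t)\,dt,
$$

*with the weights (12).*

The limit is canonically invariant and independent of the parametrisation of $\Gamma$. The weights are not the intensities $a_j^2$. For example, when two curves in the plane cross twice, all the weight goes to the crossing with the smaller value of $|\{I^0,I^t\}|$.

## 5. Connection between the Berry phase and the Hannay angles

In this section $t=1$, phases are taken modulo $2\pi$ unless stated otherwise, and (G1)–(G3) are not required. We assume only that the initial and final tori meet transversally, with $M>0$. By (5) and (7), for fixed $m\in\mathbb Z^N$,

$$
F_{n+m}=\sum_ja_je^{i\varphi_j}e^{-im\cdot\Theta_j}+O(\hbar), \tag{15}
$$

with the right side evaluated at $I_n$. We write $e_l$ for the unit vectors of $\mathbb Z^N$.

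### 5.a *Failure of the pointwise relation*

Suppose that $2\Theta_j\ne2\Theta_k$ in $\mathbb T^N$ for all $j\ne k$, at the action $I$. Assume that along some sequence $\hbar\to0$, $I_n\to I$, there is a $\vartheta\in\mathbb T^N$ such that

$$
\gamma_n-\gamma_{n+m}\longrightarrow m\cdot\vartheta\qquad\text{for every }m\in\mathbb Z^N. \tag{16}
$$

Pass to a subsequence on which $a_je^{i(\varphi_j-\gamma_n)}\to c_j\ne0$. Then (15) and (16) give

$$
Q(m):=\sum_jc_je^{im\cdot(\vartheta-\Theta_j)}=\lim|F_{n+m}|\ge0.
$$

Distinct characters of $\mathbb Z^N$ are linearly independent. Since $Q$ is real, the set $\Sigma=\{\vartheta-\Theta_j\}$ is therefore symmetric under a change of sign.

The mean of $Q^2$ over $\mathbb Z^N$ is $\sum_j|c_j|^2>0$. As $Q$ is bounded and nonnegative, its own mean is positive, and so $0\in\Sigma$.

No other element of $\Sigma$ equals its negative, because the $2\Theta_j$ are distinct. Hence $M=|\Sigma|$ is odd. This contradicts Section 2.b, and we have proved the following.

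**Theorem 2.** *Assume (W). If the end tori meet transversally, with $M>0$, and the $2\Theta_j$ are distinct, then (16) holds for no $\vartheta$ and along no sequence. In particular, the differences $\gamma_n-\gamma_{n+e_l}$, $l=1,\dots,N$, cannot all have limits as $\hbar\to0$, $I_n\to I$.*

### 5.b *Statistical form of the relation*

Let $B'\subset B$ be a ball of actions on which the intersection is transversal and nonempty. Take a nonzero $k\in\mathbb Z^M$ with $\sum_jk_j=0$, and suppose that $\sum_jk_j\Theta_j\ne0$ in $\mathbb T^N$ almost everywhere in $B'$. We claim that

$$
\hbar^N\sum_n\chi(I_n)\,e^{ik\cdot\varphi(I_n)}\longrightarrow0,\qquad\chi\in C_c(B'). \tag{17}
$$

Put $E_n=e^{ik\cdot\varphi(I_n)}$ and $z_l=\exp(-i\sum_jk_j\Theta_{j,l})$. By (5),

$$
E_{n+e_l}=z_l(I_n)E_n+O(\hbar).
$$

If $\chi$ is smooth and supported where $z_l\ne1$, write $\chi=(z_l-1)\tilde\chi$. The sum in (17) becomes

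$$
\hbar^N\sum_n\tilde\chi(I_n)(E_{n+e_l}-E_n)+O(\hbar),
$$

which is $O(\hbar)$ on summation by parts. The set where all the $z_l$ equal 1 is closed and null. A partition of unity and approximation in $L^1$ therefore give (17) in general.

Three consequences follow. First, multiply (15) for $m=0$ by the conjugate of (15) for general $m$. If the $\Theta_j$ are distinct almost everywhere, (17) removes the cross terms and gives part (a) below.

Second, if (17) holds for every such $k$, then $I_n$ and the phase differences $\varphi_j-\varphi_1$ are jointly equidistributed. The zero set of $Z=Z_1$ is null, so the continuous mapping theorem applied to (15) gives part (b).

Third, if $x_1$ dominates, then $\gamma_n=\varphi_1(I_n)+h_n$, with $|h_n|$ bounded by a constant less than $\pi/2$. Hence

$$
\gamma_n-\gamma_{n+e_l}=\Theta_{1,l}+h_n-h_{n+e_l}+o(1).
$$

The terms $h_n$ telescope, which gives part (c).

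**Theorem 3.** *Assume (W), and let $B'$ be as above.*

*(a) If the $\Theta_j$ are distinct almost everywhere in $B'$, then for all $\chi\in C_c(B')$ and $m\in\mathbb Z^N$,*

$$
\sum_n\chi(I_n)\,f_n\overline{f_{n+m}}\longrightarrow\frac1{(2\pi)^N}\int\chi(I)\sum_ja_j^2\,e^{im\cdot\Theta_j}\,dI. \tag{18}
$$

*(b) Suppose that $\sum_jk_j\Theta_j\ne0$ almost everywhere, for every nonzero integer vector $k$ with $\sum_jk_j=0$. Choose $n$ uniformly among the levels with $I_n\in B'$. Then $(I_n,\gamma_n-\gamma_{n+m})$ converges in law to*

$$
\Big(I,\ \arg\sum_ja_je^{i\phi_j}-\arg\sum_ja_je^{i(\phi_j-m\cdot\Theta_j)}\Big),
$$

*where $I\in B'$ and the angles $\phi_j$ are independent and uniform.*

*(c) Suppose that $x_1$ dominates at $I$. Represent each $\gamma_n-\gamma_{n+e_l}$ by the value nearest to $\Theta_{1,l}$. The mean of these values over $L$ consecutive levels in the direction $e_l$ tends to $\Theta_{1,l}$ as $I_n\to I$, $L\to\infty$ and $L\hbar\to0$.*

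The integrands in (18) are the Fourier coefficients of the measure $\sum_ja_j^2\delta_{\Theta_j}$ on $\mathbb T^N$. The quantum overlaps thus determine every one of the classical angles (3), together with its intensity.

Theorem 1 gives one more form of the relation, for the real-valued phases (6). If its hypotheses hold at $I$ and at $I+\delta e_l$, then the mean of $\gamma_n-\gamma_{n+e_l}$ over the intervening levels tends to

$$
\frac{\mathcal G(I,\Gamma)-\mathcal G(I+\delta e_l,\Gamma)}{\delta}.
$$

If a single smooth branch $x_1(I,t)$ dominates along the whole path, for all nearby actions, then (5) gives $-\partial_I\mathcal G=\Theta_1$. In that case the relation of [9] is correct, provided that the classical limit is taken before the derivative.

## 6. An exactly solvable rotor

Take $N=1$, $q\in\mathbb T$ and $0<\kappa<1$. Let the Hamiltonian be an increasing function of

$$
\hat I^t=(1+\kappa t\cos q)^{-1/2}\,(\hat p+t\sin q)\,(1+\kappa t\cos q)^{-1/2}.
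$$

The exact eigenstates, with $I=n\hbar$, are

$$
\psi_n=\sqrt{\frac{1+\kappa t\cos q}{2\pi}}\;\exp\frac i\hbar\big[Iq+t(\kappa I\sin q+\cos q)\big],
$$

so (W) holds. On $\Lambda_t(I)$ we find

$$
\xi=-(\kappa I\sin q+\cos q)+\kappa t/2.
$$

Put $u=\sqrt{1+\kappa^2I^2}$. For $t>0$ the tori meet at the two points $(\cos q,\sin q)=\pm(1,\kappa I)/u$, where

$$
\lambda_\pm=\pm u-\frac{\kappa t}2,\qquad a_\pm^2=\frac{u\pm\kappa t}{tu^2},\qquad \Theta_\pm=\mp\frac{t\kappa^2I}{u}.
$$

Conditions (G1)–(G3) hold, and $x_+$ dominates. Theorem 1 gives

$$
\hbar\gamma_n(\Gamma)\longrightarrow\sqrt{1+\kappa^2I^2}-\frac\kappa4.
$$

The negative of the derivative of this limit with respect to $I$ is $\Theta_+$ at $t=1$. Theorem 2 applies at every $I\ne0$, since $0<|2\Theta_+-2\Theta_-|<4$.

In this model the proposal of [9] can also be tested literally, because

$$
f_n(1)=\frac{e^{-i\kappa/4\hbar}}{2\pi}\int_0^{2\pi}\sqrt{1+\kappa\cos q}\;e^{i(\kappa I\sin q+\cos q)/\hbar}\,dq
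$$

is defined for continuous $I$. The two stationary points contribute in proportion to $a_\pm e^{\pm i(u/\hbar-\pi/4)}$. Applying stationary phase to the integral and to its $I$-derivative, we obtain

$$
-\hbar\frac{\partial\gamma}{\partial I}=\Theta_+\,\frac{\kappa}{u+\sqrt{u^2-\kappa^2}\,\sin(2u/\hbar)}+O(\hbar). \tag{19}
$$

For $I\ne0$ this oscillates with undiminished amplitude as $\hbar\to0$. Its average over the fast phase is exactly $\Theta_+$. Thus passing to a continuous derivative does not remove the failure found in Theorem 2.

Fractional weights occur already for the states

$$
\psi_n=(2\pi)^{-N/2}e^{in\cdot q+ith(q)/\hbar}\qquad\text{on }\mathbb T^N.
$$

Let $h$ be a Morse function of zero mean with critical points $q_1,\dots,q_M$, where $M>2$. Suppose that the differences $h(q_j)-h(q_1)$, $j\ge2$, are rationally independent. Then $\xi=-h$ and (G1)–(G3) hold. Theorem 1 gives $\mathcal G=\sum_jW_jh(q_j)$, with the weights computed from the lengths $|\det h''(q_j)|^{-1/2}$.

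## 7. Discussion and Conclusion

The results bear on the proposal, made in [9,10] following Jarzynski [15], to observe open-path angles through displaced wave-packet revivals. By (3), the geometric displacement from the point of release is $\Theta_j$ for a particle released at $x_j$. It generally differs from one intersection point to another. Theorem 2 shows that it cannot be read from the phases of two neighbouring levels, while (18) recovers it from a band of levels.

In Section 2 we attached an invariant classical angle to each intersection of the tori, and in Section 3 we expressed the overlap through these points. In Section 4 we obtained the classical limit of the phase along the whole path, including its singular start, its folds and the zeros of the overlap. In Section 5 we showed that the derivative relation fails level by level and holds in a statistical form. Section 6 exhibited both effects in closed form.

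Some cases remain open. We have not treated tori that separate completely, for which the overlap is governed by tunnelling. Symmetry can violate (G2) and (G3), as it does for the generalised harmonic oscillator, whose ellipses cross at four points of equal amplitude. We expect (G1)–(G3) to hold for generic paths whose tori keep meeting, but we have not proved this. Finally, our argument gives no rate of convergence in (1).

## References

[1] M. V. Berry, Proc. R. Soc. Lond. A **392**, 45 (1984).

[2] J. H. Hannay, J. Phys. A **18**, 221 (1985).

[3] M. V. Berry, J. Phys. A **18**, 15 (1985).

[4] R. Montgomery, Commun. Math. Phys. **120**, 269 (1988); S. Golin, A. Knauf and S. Marmi, Commun. Math. Phys. **123**, 95 (1989); A. Weinstein, Adv. Math. **82**, 133 (1990).

[5] J. Asch, Commun. Math. Phys. **127**, 637 (1990).

[6] K. F. Siburg, *Berry phase and Hannay angle as Taylor coefficients of the minimal action*, arXiv:2611.13702.

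[7] S. Pancharatnam, Proc. Indian Acad. Sci. A **44**, 247 (1956); J. Samuel and R. Bhandari, Phys. Rev. Lett. **60**, 2339 (1988).

[8] G. García de Polavieja and E. Sjöqvist, *Extending the quantal adiabatic theorem: geometry of noncyclic motion*, arXiv:quant-ph/9801013.

[9] A. K. Pati, *Adiabatic Berry phase and Hannay angle for open paths*, arXiv:quant-ph/9804057.

[10] G. García de Polavieja, Phys. Rev. Lett. **81**, 1 (1998).

[11] V. Aquilanti, H. M. Haggard, R. G. Littlejohn and L. Yu, arXiv:quant-ph/0703104; L. Charles, arXiv:0806.1585, Section 6.2; N. Reshetikhin, arXiv:1802.00416.

[12] P. Hartman, E. R. van Kampen and A. Wintner, Amer. J. Math. **59**, 261 (1937); H. Weyl, Amer. J. Math. **60**, 889 (1938).

[13] Y. Colin de Verdière, Math. Z. **171**, 51 (1980); S. Vũ Ngọc, arXiv:math/9810137, Section 5, and arXiv:math/0407477, Theorem 4.3.

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).

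[15] C. Jarzynski, Phys. Rev. Lett. **74**, 1264 (1995).
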